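\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bdim}{\operatorname{\mathbf{dim}}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Embeddings of representations and tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We show that the numerical criterion of Kerkmann and Reineke characterizes embeddings of representations of a finite dimensional algebra precisely when the algebra is tame, and that their criterion for non-emptiness of quiver Grassmannians holds precisely for tame quivers.\end{abstract}

\maketitle
\parindent0pt
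\parskip1ex

\section{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed field $k$ of arbitrary characteristic. All representations are finite dimensional, and we write $[X,Y]=\dim\Hom(X,Y)$. These numbers detect isomorphism, by a theorem of M.~Auslander \cite{Aus}. K.~Kerkmann and M.~Reineke showed that they detect embeddings up to multiples \cite[Theorem 1.3]{KR}: $N^r$ embeds into $M^r$ for all large $r$ if and only if
\begin{equation}\label{nc}
[U,N]-[V,N]\leq [U,M]-[V,M]\quad\mbox{for all surjections }U\rightarrow V.
\end{equation}
Moreover, it suffices to test the surjections $N^l\rightarrow N^l/S$ with $S$ simple and $l\leq[S,N]$.

They asked for which algebras (\ref{nc}) guarantees an embedding of $N$ itself into $M$ \cite[Question 3.1]{KR}. They proved that it does for equioriented quivers of type $A$, and that it does not for the Kronecker quiver with three arrows.

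The purpose of this paper is to answer this question for all algebras. We count algebras of finite representation type as tame, and denote by $\rk(N,M)$ the maximal rank of a homomorphism from $N$ to $M$.

\begin{thm}\label{main} The following statements on $A$ are equivalent:
\begin{enumerate}
\item $A$ is tame,
\item $N$ embeds into $M$ whenever the condition (\ref{nc}) holds,
\item $\rk(N^r,M^r)=r\cdot\rk(N,M)$ for all $N$, $M$ and all $r\geq 1$,
\item there is a bound $r_0$, depending only on $A$, such that, whenever (\ref{nc}) holds, $N^r$ embeds into $M^r$ for some $1\leq r\leq r_0$.
\end{enumerate}
\end{thm}

So the exponent in the theorem of Kerkmann and Reineke can either be dropped or cannot be bounded at all. In the second case we prove more: over any one wild algebra, the embedding problem contains the corresponding problem for every space of matrices.

\begin{thm}\label{wild} Let $A$ be wild, and let $Z\subset\Hom_k(V,W)$ be a subspace, for finite dimensional vector spaces $V$ and $W$. Then there are representations $N$ and $M$ of $A$ such that, for every $r\geq 1$, $N^r$ embeds into $M^r$ if and only if $M_{r\times r}(Z)$ contains an injective map $V^r\rightarrow W^r$.

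In particular, for every $n\geq 1$ there are $N$ and $M$ such that $N^r$ embeds into $M^r$ exactly when $r>n$.
\end{thm}

The same dividing line governs the criterion \cite[Theorem 1.1]{KR} for non-emptiness of quiver Grassmannians, which was proved there for Dynkin quivers.

\begin{thm}\label{gr} For a connected quiver $Q$ without oriented cycles, with Euler form $\langle\_,\_\rangle$, the following statements are equivalent:
\begin{enumerate}
\item $Q$ is a Dynkin or an extended Dynkin quiver,
\item for all $M$ and all dimension vectors $\be$, there is a subrepresentation of $M$ of dimension vector $\be$ if and only if $[U,M]\geq\langle\bdim U,\be\rangle$ for all (indecomposable) $U$.
\end{enumerate}
\end{thm}

The closest earlier result on the third statement of Theorem \ref{main} is due to G.~Bobi\'nski and J.~Schr\"oer \cite[Section 4]{BS}. They prove it for tame $A$ when both $N$ and $M$ are projective. That special case does not detect the representation type, since it also holds for all hereditary and all local algebras. Related saturation results, for weights of semi-invariants, were obtained by C.~Chindris \cite{Ch} for quivers and by Chindris and D.~Kline \cite[Theorem 2]{CK} for tame algebras. If the algebra is allowed to vary with $Z$, it is known that spaces of matrices can be encoded in embedding problems \cite{IKS}. Bounds on $r$ in terms of the size of the matrices are given in \cite{DM,IQS}.

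Section \ref{s2} contains the proof of Theorem \ref{main}, granting Theorem \ref{wild}. The latter is proved in Section \ref{s3} by means of a lemma on extension groups, which is obtained in Section \ref{app} by counting parameters. Section \ref{s4} collects examples and consequences, and Theorem \ref{gr} is proved in Section \ref{s5}.

\section{Proof of Theorem \ref{main}}\label{s2}

We use Drozd's theorem \cite{Dr,CB} that $A$ is either tame or wild. The third statement of Theorem \ref{main} implies the second by the result of \cite{KR} quoted above, and the second implies the fourth. If $A$ is wild, Theorem \ref{wild} with $n=r_0$ gives a pair which satisfies (\ref{nc}) and violates the fourth statement. It remains to show that the first statement implies the third. We do this by studying the image of a general homomorphism.

Let $R_d$ be the variety of representations of $A$ on $k^d$. We will repeatedly use the following standard fact (see \cite[Lemma 2.1]{Bo}). For families of representations $X_t$, $Y_t$ over a (reduced) variety, the function $t\mapsto[X_t,Y_t]$ is upper semicontinuous, and if it is constant, then the spaces $\Hom(X_t,Y_t)$ form a vector bundle.

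Fix $N$ and $M$, and put $H=\Hom(N,M)$ and $\rho=\rk(N,M)$. Choose a subspace $T\subset N$ complementary to the kernel of some map of rank $\rho$. Let $H^\circ\subset H$ be the non-empty open set of maps which are injective on $T$. For $f\in H^\circ$ we have $f(T)=f(N)$, so $f$ factors as
$$N\stackrel{\pi_f}{\longrightarrow}I_f\stackrel{\iota_f}{\longrightarrow}M,$$
where $I_f\simeq f(N)$ is a representation on the fixed space $T$ and $\iota_f=f|_T$. All these data depend regularly on $f$. After shrinking $H^\circ$, we may assume that
$$\alpha=[N,I_f]\quad\mbox{and}\quad\beta=[I_f,M]$$
are constant on $H^\circ$. For $f,g\in H^\circ$, consider the subspace
$$H(f,g)=\Hom(I_f,M)\pi_f+\iota_g\Hom(N,I_g)\subset H.$$
The two summands intersect in the space of maps which vanish on ${\rm Ker}\, f$ and take values in $g(N)$, and this space is isomorphic to $\Hom(I_f,I_g)$. Hence
\begin{equation}\label{dimH}\dim H(f,g)=\alpha+\beta-[I_f,I_g].\end{equation}
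In particular, $H(f,g)=H$ is an open condition on $(f,g)$. The first lemma holds for any algebra. It plays the role which vanishing of the $E$-invariant plays for projective presentations in \cite{DF}.

\begin{lem}\label{smooth} If $H(f,g)=H$ for some $f,g\in H^\circ$, then $\rk(N^r,M^r)=r\rho$ for all $r\geq1$.
\end{lem}

{\bf Proof:} Let $\mathcal W$ be the variety of tuples $(f_1,\ldots,f_r,\pi,\iota)$ with $f_i\in H^\circ$ and
$$\pi\in\Hom(N^r,I_{f_1}\oplus\ldots\oplus I_{f_r}),\qquad\iota\in\Hom(I_{f_1}\oplus\ldots\oplus I_{f_r},M^r).$$
It is a vector bundle over $(H^\circ)^r$, hence smooth and irreducible. It has a section $\sigma$, given by $\pi=\bigoplus\pi_{f_i}$ and $\iota=\bigoplus\iota_{f_i}$. Let $\mu:\mathcal W\rightarrow\Hom(N^r,M^r)=M_{r\times r}(H)$ send a tuple to $\iota\pi$.

By openness, we can choose $f_1,\ldots,f_r$ with $H(f_j,f_i)=H$ for all $i\neq j$. We compute the differential of $\mu$ at $\sigma(f_1,\ldots,f_r)$. The map $\mu\sigma$ sends a tuple to the diagonal matrix with these entries, so the image of the differential contains all diagonal matrices. The directions along the fibre of $\mathcal W$ contribute all matrices with entries
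$$\iota'_{ij}\pi_{f_j}+\iota_{f_i}\pi'_{ij},\qquad\iota'_{ij}\in\Hom(I_{f_j},M),\quad\pi'_{ij}\in\Hom(N,I_{f_i}).$$
The off-diagonal entries of such a matrix are arbitrary. Thus the differential is surjective, and $\mu$ is dominant.

Every map in the image of $\mu$ has rank at most $r\rho$, and this is a closed condition. So $\rk(N^r,M^r)\leq r\rho$. The opposite inequality follows by taking direct sums.\qed

\begin{lem}\label{pair} If $A$ is tame, then $H(f,g)=H$ for some $f,g\in H^\circ$.
\end{lem}

{\bf Proof:} We proceed in three steps.

(1) By a family with $m\geq0$ parameters we mean a collection of representations
$$B(\lambda)=X_0\oplus B_1(\lambda_1)\oplus\ldots\oplus B_m(\lambda_m),\qquad\lambda\in k^m,$$
where $X_0$ is fixed and each $B_j$ is a morphism from the affine line to some $R_{d_j}$. By the definition of tameness, finitely many families contain all representations of dimension $\rho$ up to isomorphism. Given a family and a subset $\Omega\subset k$, put
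$$D(\Omega)=\{f\in H^\circ\,:\,I_f\simeq B(\lambda)\mbox{ for some }\lambda\in\Omega^m\}.$$
Since $H$ is irreducible, there is a family for which $D(k)$ is dense in $H$. We choose one with $m$ minimal.

Then $D(\Omega)$ is dense for every cofinite $\Omega\subset k$. Indeed, $D(k)\setminus D(\Omega)$ is accounted for by finitely many families with $m-1$ parameters, and so is not dense. It follows that no $B_j$ has constant isomorphism type on a cofinite set, since otherwise it could be absorbed into $X_0$.

(2) Choose a cofinite $\Omega$ on which all the functions $[N,B_j(\_)]$ and $[B_j(\_),M]$ are constant. As $D(\Omega)$ is non-empty, we have $[N,B(\lambda)]=\alpha$ and $[B(\lambda),M]=\beta$ for all $\lambda\in\Omega^m$. The triples $(\lambda,\pi,\iota)$ with $\lambda\in\Omega^m$, $\pi:N\rightarrow B(\lambda)$ and $\iota:B(\lambda)\rightarrow M$ therefore form an irreducible variety of dimension $m+\alpha+\beta$. Composition maps this variety dominantly to $H$, since the image contains $D(\Omega)$. Hence there is an $f\in D(\Omega)$ whose fibre has dimension $m+\alpha+\beta-[N,M]$.

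Choose $\lambda\in\Omega^m$ with $I_f\simeq B(\lambda)$, and write $f=\iota\pi$ accordingly. The fibre contains the pairwise distinct triples $(\lambda,u\pi,\iota u^{-1})$ for $u\in{\rm Aut}\,B(\lambda)$. Thus
\begin{equation}\label{est1}[I_f,I_f]\leq m+\alpha+\beta-[N,M].\end{equation}

(3) Keep this $\lambda$. By semicontinuity, for any fixed $Y$ and any $j$ we have
$$[Y,B_j(t)]\leq[Y,B_j(\lambda_j)]\quad\mbox{for almost all }t\in k.$$
For $Y=B_j(\lambda_j)$, the inequality is strict for almost all $t$. (This argument also appears in \cite[Theorem 1.5]{GLFS}.) Otherwise, the spaces $\Hom(Y,B_j(t))$ would form a vector bundle near $t=\lambda_j$. A local section through the identity would then give $Y\simeq B_j(t)$ for almost all $t$, contrary to the first step.

Summing over all pairs of direct summands, we find a cofinite $\Omega'\subset k$ such that $[B(\lambda),B(\lambda')]\leq[B(\lambda),B(\lambda)]-m$ for all $\lambda'\in(\Omega')^m$. Take any $g$ in the non-empty set $D(\Omega')$. Using (\ref{est1}), we obtain
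$$[I_f,I_g]\leq[I_f,I_f]-m\leq\alpha+\beta-[N,M].$$
By (\ref{dimH}), this means that $H(f,g)=H$.\qed

The two lemmas together give the remaining implication of Theorem \ref{main}.

\section{Proof of Theorem \ref{wild}}\label{s3}

By Morita equivalence we may assume that $A$ is basic, so that its simple representations are one-dimensional. We write pushouts and pullbacks of extensions as left and right multiplication, respectively.

Let $X$ be indecomposable and $S$ simple. Put $E=\End(X)=k\oplus J$, where $J$ is the radical, and
$$\Phi=\{\phi\in\Hom(X,S)\,:\,\phi J=0\}.$$
Each $\phi\in\Hom(X,S)$ defines a map of left $E$-modules $\Ext^1(S,X)\rightarrow\Ext^1(X,X)$, $\xi\mapsto\xi\phi$. Wildness enters only through the following statement, whose proof is postponed to Section \ref{app}.

\begin{lem}\label{key} Let $A$ be basic and wild. There is an integer $c\geq1$ such that, for every $s\geq 1$, there exist an indecomposable $X$, a simple $S$ and an $E$-submodule $L\subset\Ext^1(S,X)$ with
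\begin{enumerate}
\item $\dim\Phi\leq cs$,
\item $\dim L\phi\geq s$ for all non-zero $\phi\in\Phi$,
\item $\dim L/JL\geq s$.
\end{enumerate}
\end{lem}

Let $Z\subset\Hom_k(V,W)$ be given. If $V=0$, take $N=M=0$. If $V\neq0$ and $Z=0$, take $N$ simple and $M=0$. So assume $Z\neq0$, and apply the lemma with
$$m=c\cdot\dim Z,\qquad s=m\cdot\dim V.$$
We let $h\in Z$ act diagonally as a map $V^m\rightarrow W^m$. An element $\xi\in V^m\otimes L$ then gives an element $h\xi\in W^m\otimes L$. We claim that a general $\xi\in V^m\otimes L$ has the following properties:
\begin{itemize}
\item[(a)] its $s$ components in $L$, with respect to a basis of $V^m$, are linearly independent modulo $JL$,
\item[(b)] the map $Z\otimes\Phi\rightarrow W^m\otimes\Ext^1(X,X)$, $h\otimes\phi\mapsto h\xi\phi$, is injective.
\end{itemize}
Property (a) is an open condition, and it can be satisfied by the third part of Lemma \ref{key}.

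For (b), fix a non-zero $\psi=\sum_j h_j\otimes\phi_j\in Z\otimes\Phi$. In bases of $V$ and $W$, it is a matrix with entries in $\Phi$, and some entry $\phi$ is non-zero. The linear map $V\otimes L\rightarrow W\otimes\Ext^1(X,X)$ induced by $\psi$ has right multiplication by $\phi$ as one of its blocks, so its rank is at least $s$. Therefore the $\xi$ with $\sum_jh_j\xi\phi_j=0$ form a subspace of codimension at least $ms$ in $V^m\otimes L=(V\otimes L)^m$. On the other hand,
$$\dim{\bf P}(Z\otimes\Phi)\leq cs\cdot\dim Z-1=ms-1.$$
So the union of these subspaces is not dense, and the claim follows.

Fix $\xi$ satisfying (a) and (b). We define $N$ and $M$ as extensions
$$0\rightarrow V^m\otimes X\rightarrow N\rightarrow S\rightarrow 0,\qquad 0\rightarrow W^m\otimes X\rightarrow M\rightarrow Z\otimes S\rightarrow 0.$$
The first has class $\xi$. The second has the class whose pullback along $h\otimes{\rm id}:S\rightarrow Z\otimes S$ is $h\xi$, for each $h\in Z$.

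Suppose first that $F=(h_{ij})\in M_{r\times r}(Z)$ is injective. By construction, each $h\in Z$ gives a map $\tilde h:N\rightarrow M$ which restricts to $h\otimes{\rm id}$ on $V^m\otimes X$ and induces $h\otimes{\rm id}:S\rightarrow Z\otimes S$. The map $(\tilde h_{ij}):N^r\rightarrow M^r$ is injective on $(V^m\otimes X)^r$, because $F$ is. On the quotients it induces the map $k^r\rightarrow Z^r$, $y\mapsto(\sum_jy_jh_{ij})_i$. If $y$ is in the kernel of this map, then $F$ annihilates $(y_1v,\ldots,y_rv)$ for all $v\in V$, and so $y=0$. Hence $N^r$ embeds into $M^r$.

Conversely, let $f=(f_{ij}):N^r\rightarrow M^r$ be an embedding. The connecting map
$$Z\otimes\Hom(X,S)=\Hom(X,Z\otimes S)\rightarrow\Ext^1(X,W^m\otimes X)$$
is a map of right $E$-modules. By (b) it is injective on the socle $Z\otimes\Phi$ of its source, and so it is injective. This means that every map $X\rightarrow M$ takes values in $W^m\otimes X$.

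Each $f_{ij}$ is therefore a morphism of extensions. It induces a map $S\rightarrow Z\otimes S$, given by some $h_{ij}\in Z$. It restricts to a map $f'_{ij}:V^m\otimes X\rightarrow W^m\otimes X$, and $f'_{ij}\xi=h_{ij}\xi$. Write
$$f'_{ij}=u_{ij}\otimes{\rm id}+w_{ij},\qquad u_{ij}\in\Hom_k(V^m,W^m),\quad w_{ij}\in\Hom_k(V^m,W^m)\otimes J.$$
Then $(u_{ij}-h_{ij})\xi\in W^m\otimes JL$, and (a) gives $u_{ij}=h_{ij}$. Since $J$ is nilpotent, there is a non-zero $x\in X$ with $Jx=0$. On the subspace $(V^m\otimes x)^r$, the injective map $f$ acts as $(u_{ij})$, that is, as the direct sum of $m$ copies of $F=(h_{ij})$. Thus $F$ is injective, which proves the first assertion of Theorem \ref{wild}.

For the second assertion we need a suitable space $Z$. As in \cite{DM}, we obtain it from the Cayley--Hamilton theorem. Consider the non-commutative polynomial
$$q(x,y)=\sum_{\sigma}{\rm sgn}(\sigma)\,x^{\sigma(0)}y\,x^{\sigma(1)}y\cdots x^{\sigma(n)}y,$$
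where $\sigma$ runs through the permutations of $\{0,\ldots,n\}$. It is an alternating multilinear expression in $1,x,\ldots,x^n$, so it vanishes on $r\times r$-matrices for $r\leq n$. For $r>n$, let $x$ be diagonal with distinct entries, let $y$ be the permutation matrix of an $r$-cycle, and put $x_i=y^ixy^{-i}$. The $x_i$ are diagonal, and
$$q(x,y)=\prod_{0\leq i<j\leq n}(x_j-x_i)\cdot y^{n+1}$$
is invertible.

Now apply Higman's linearization \cite{Hi}, which repeatedly replaces an entry $u+vw$ by $\left(\begin{smallmatrix}u&v\\-w&1\end{smallmatrix}\right)$, enlarging the matrix by one row and one column. It yields square matrices $P_0,P_1,P_2$ over $k$ such that, for matrices $x$, $y$ of any size, $P_0\otimes1+P_1\otimes x+P_2\otimes y$ is invertible if and only if $q(x,y)$ is. Let $Z$ be the span of the $P_i$. If some element $P_0\otimes t+P_1\otimes x+P_2\otimes y$ of $M_{r\times r}(Z)$ is invertible, then by openness there is one with $t$ invertible, and hence one with $t=1$. So $M_{r\times r}(Z)$ contains an invertible element exactly when $r>n$.\qed

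\section{Examples and remarks}\label{s4}

Theorem \ref{main} shows that (\ref{nc}) characterizes embeddings for all Dynkin and extended Dynkin quivers in every acyclic orientation, for all string algebras, and for all algebras of finite representation type. It fails to do so for every wild algebra, including the local ones. Taking for $Z$ the skew-symmetric $3\times3$-matrices in Theorem \ref{wild} transports the example of \cite[Section 3]{KR} to an arbitrary wild algebra: $N^2$ embeds into $M^2$, but $N$ does not embed into $M$.

Tameness is invariant under passage to $A^{\rm op}$, so Theorem \ref{main} has a dual version for surjections. In the terminology of \cite[Section 3]{KR}, each of the cones ${\rm Inj}$ and ${\rm Surj}$ is saturated if and only if $A$ is tame.

Additivity of the maximal rank also gives a formula of K\"onig type. Its right hand side is the non-commutative rank \cite{FR} of the space $\Hom(N,M)$.

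\begin{cor} If $A$ is tame and $H=\Hom(N,M)$, then
$$\rk(N,M)=\min\{\dim N/U+\dim H(U)\,:\,U\subset N\mbox{ a subrepresentation}\},$$
where $H(U)=\sum_{f\in H}f(U)$.
\end{cor}

{\bf Proof:} The inequality $\leq$ is clear. Let $e$ be the maximum of $\dim U-\dim H(U)$ over all subspaces $U\subset N$. The subspaces attaining it are closed under sums, because $\dim H(U)$ is submodular. They are also permuted by the units of $A$, which span $A$. So the largest of them is a subrepresentation.

The space $Z=H\oplus\Hom_k(N,k^e)$ of linear maps $N\rightarrow M\oplus k^e$ satisfies $\dim Z(U)\geq\dim U$ for all subspaces $U$. By \cite[Lemma 2.1]{KR}, this implies that $M_{r\times r}(Z)$ contains an injective map for large $r$. Thus $\rk(N^r,M^r)\geq r(\dim N-e)$, and Theorem \ref{main} applies.\qed

The proof of Lemma \ref{pair} uses tameness only for the images $I_f$. For a given pair $N$, $M$ over an arbitrary algebra, the maximal rank is therefore additive as soon as $A/({\rm Ann}\,N+{\rm Ann}\,M)$ is tame.

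Over an infinite ground field, maximal ranks are unchanged by field extension. So the third statement of Theorem \ref{main} holds for every algebra over an infinite field which becomes tame over the algebraic closure. It can fail over finite fields, as the example of type $D_4$ over ${\bf F}_2$ in \cite[Section 3]{KR} shows.

\section{Non-emptiness of quiver Grassmannians}\label{s5}

This section contains the proof of Theorem \ref{gr}. We write $R_\be$ for the affine space of representations of dimension vector $\be$, and abbreviate $\langle\bdim U,\be\rangle$ to $\langle U,\be\rangle$. The condition in question is
\begin{equation}\label{gc}[U,M]\geq\langle U,\be\rangle\quad\mbox{for all }U.\end{equation}
It is always necessary, since $N\subset M$ gives $[U,M]\geq[U,N]\geq\langle U,\bdim N\rangle$.

If $Q$ is neither Dynkin nor extended Dynkin, there is a dimension vector $\be$ with $\langle\be,\be\rangle<0$. Every $M\in R_{2\be}$ satisfies (\ref{gc}), because $[U,M]\geq\max(0,2\langle U,\be\rangle)$. But the variety of pairs consisting of a point of $R_{2\be}$ and a subrepresentation of dimension vector $\be$ has dimension $\dim R_{2\be}+\langle\be,\be\rangle$. So a general $M$ has no such subrepresentation.

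Now let $Q$ be Dynkin or extended Dynkin. In the second case, $\delta$ denotes the minimal positive imaginary root. We use the standard description of the representations of $Q$ (see \cite{CBL}) and two known facts.
\begin{itemize}
\item[(A)] A general pair $(G',G)\in R_\be\times R_\be$ satisfies $\Ext^1(G',G)=0$. This follows from the canonical decomposition \cite{Ka}: a general representation is a direct sum of a rigid one and of general representations of dimension vector $\delta$, without extensions between different summands, and two general representations of dimension vector $\delta$ have no extensions.
\item[(B)] If $\Ext^1(G,Y)=0$ for some $G\in R_\be$ and $Y\in R_\bb$, then every representation in $R_{\be+\bb}$ has a subrepresentation of dimension vector $\be$ \cite[Theorem 3.3]{S}. (This direction of Schofield's theorem is a tangent space computation, valid in any characteristic.)
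\end{itemize}
Assume (\ref{gc}). We construct the subrepresentation by induction on $\be$, and may suppose $\be\neq0$. The first of the following two cases adapts the induction of \cite[Section 4]{KR}.

{\it Case 1: every $G\in R_\be$ has a non-zero map to $M$.} Then there is a vector ${\bf i}\neq0$ such that the $G$ having a map to $M$ of rank vector ${\bf i}$ are dense in $R_\be$. By (A), we can choose two of them with $\Ext^1(G',G)=0$. Let $K\subset G'$ be the kernel of the first map, and let $I\subset M$ be the image of the second. Then $\bdim K=\be-{\bf i}=:\be'$, and $\Ext^1(K,I)=0$ since $kQ$ is hereditary.

We claim that $M/I$ and $\be'$ satisfy (\ref{gc}). If not, take $U$ of minimal dimension with $[U,M/I]<\langle U,\be'\rangle$. Every non-zero $U'\subset U$ has $\langle U',\be'\rangle>0$, since otherwise $U/U'$ would violate the inequality too. So every such $U'$ has a non-zero map to $K$. By the Auslander--Reiten formula, $\Hom(\tau^{-1}I,K)=0$. It follows that $\Hom(\tau^{-1}I,U)=0$, that is, $\Ext^1(U,I)=0$. But then
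$$[U,M/I]=[U,M]-\langle U,{\bf i}\rangle\geq\langle U,\be'\rangle,$$
a contradiction. By induction, $M/I$ has a subrepresentation of dimension vector $\be'$. Its preimage in $M$ has dimension vector $\be$.

{\it Case 2: $[G,M]=0$ for some $G\in R_\be$.} Then $\langle\be,\be\rangle\leq0$ by (\ref{gc}), so $Q$ is extended Dynkin and $\be=m\delta$ with $m\geq1$. The defect $\langle\delta,\_\rangle$ is positive on non-zero preinjectives, so $M$ has no preinjective summand. Write $M=M'\oplus M''$ with $M'$ preprojective and $M''$ regular, and put $\bb=\bdim M''-\be$.

Let $U$ be preprojective, and choose $n$ with $\tau^nM''\simeq M''$ and $\Hom(\tau^{-n}U,M')=0$. Then
$$\langle U,\bdim M''\rangle=\langle\tau^{-n}U,\bdim M''\rangle=[\tau^{-n}U,M]\geq\langle\tau^{-n}U,\be\rangle=\langle U,\be\rangle.$$
So $\langle U,\bb\rangle\geq0$ for all preprojective $U$. Taking $U$ projective shows that $\bb$ is a dimension vector.

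Choose $Y\in R_\bb$ with $[Y,Y]$ minimal, so that there are no extensions between complementary direct summands of $Y$. An indecomposable preprojective summand $P$ of $Y$ would satisfy $\Ext^1(Y,P)=0$, and hence
$$\langle\tau^{-1}P,\bb\rangle=-\langle\bb,\bdim P\rangle=-[Y,P]<0,$$
which is impossible. Since $\langle\delta,\bb\rangle=0$, the representation $Y$ is regular. Let $G_0$ be a simple regular representation of dimension vector $\delta$ in a homogeneous tube containing no summand of $Y$. Then $\Ext^1(G_0^m,Y)=0$. By (B), $M''$ has a subrepresentation of dimension vector $\be$.\qed

\section{Appendix: Numbers of parameters and a lemma on extensions}\label{app}

Here we prove Lemma \ref{key}. The algebra $A$ is assumed to be basic. Let $R_d^v\subset R_d$ be the locally closed union of the ${\rm GL}_d$-orbits of dimension $v$. The number of parameters in dimension $d$ is
$$p(d)=\max\{\dim R_d^v-v\,:\,R_d^v\neq\emptyset\},$$
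so that $p(0)=0$. The following estimate is a standard consequence of wildness; compare \cite{Ge}.

\begin{lem}\label{growth} If $A$ is wild, there is an integer $b\geq1$ with $p(bn)\geq n^2$ for all $n\geq1$.
\end{lem}

{\bf Proof:} By the definition of wildness, there is an $A$-$k\langle x,y\rangle$-bimodule $B$, free of finite rank $b$ over $k\langle x,y\rangle$, such that $B\otimes\_$ takes non-isomorphic modules to non-isomorphic ones. On a non-empty open set of pairs $T$ of $n\times n$-matrices, the orbit of $B\otimes T$ in $R_{bn}$ has constant dimension $v$. The pairs $(T,X)$, with $T$ in this open set and $X\in R_{bn}$ isomorphic to $B\otimes T$, form a constructible set of dimension $2n^2+v$. Each fibre of its projection to $R^v_{bn}$ lies in a single conjugacy class, and so has dimension at most $n^2$. Hence $\dim R_{bn}^v\geq n^2+v$.\qed

For any representation $X$ and any non-zero map $\phi:X\rightarrow S$ to a simple representation, define
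$$C(X,\phi)=\{\eta\in\Ext^1(S,X)\phi\,:\,a\eta=\eta a\mbox{ for all }a\in\End(X)\}\subset\Ext^1(X,X).$$
If $\iota:Y\rightarrow X$ is a kernel of $\phi$, the long exact sequence shows that $\eta\in\Ext^1(S,X)\phi$ if and only if $\eta\iota=0$ in $\Ext^1(Y,X)$. The space $C(X,\phi)$ bounds the number of parameters which are lost in passing from $X$ to $Y$, in the following sense.

\begin{lem}\label{tangent} Fix $Y\in R_{d-1}$. Let $\mathcal X\subset R_d^v$ be a locally closed subvariety on which $[Y,\_]$ is constant. If $X\in\mathcal X$ and $\phi:X\rightarrow S$ is a non-zero map to a simple representation with kernel isomorphic to $Y$, then
$$\dim T_X\mathcal X\leq v+\dim C(X,\phi).$$
\end{lem}

{\bf Proof:} We view $X$ and $Y$ as algebra homomorphisms from $A$ to matrix algebras. A tangent vector $\zeta\in T_X\mathcal X$ is a derivation $A\rightarrow\End_k(X)$. The inner derivations form a space of dimension $d^2-[X,X]=v$, and the quotient of the space of all derivations by it is $\Ext^1(X,X)$. So it suffices to show that the class $\eta$ of $\zeta$ lies in $C(X,\phi)$.

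The spaces $\End(X')$ and $\Hom(Y,X')$ have constant dimension for $X'\in\mathcal X$, so they form vector bundles. Thus any $a\in\End(X)$, as well as the kernel $\iota:Y\rightarrow X$, extends to a local section. Differentiating the defining equations of these sections along $\zeta$, we get linear maps $a'$ and $\iota'$ with
$$a\zeta-\zeta a=Xa'-a'X,\qquad\zeta\iota=\iota'Y-X\iota'.$$
The right hand sides are inner derivations. Hence $a\eta=\eta a$ and $\eta\iota=0$.\qed

\begin{lem}\label{jump} For every $d\geq1$, there is an indecomposable $X$ of dimension at most $d$ such that
$$\dim C(X,\phi)\geq p(d)-p(d-1)$$
for all non-zero maps $\phi$ from $X$ to a simple representation.
\end{lem}

{\bf Proof:} Put $t=p(d)-p(d-1)$, and suppose that the assertion is false. We first show that every $X\in R_d$ has a non-zero map $\phi$ to a simple representation with $\dim C(X,\phi)<t$. Let $X_0$ be an indecomposable summand of $X$, with corresponding idempotent $\varepsilon$. By assumption, there is such a map $\phi_0$ for $X_0$; extend it by zero to a map $\phi$. Every $\eta\in C(X,\phi)$ satisfies $\eta=\eta\varepsilon=\varepsilon\eta\varepsilon$. So $C(X,\phi)$ embeds into $C(X_0,\phi_0)$, as required.

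Let $\mathcal T_{u,v}$ be the set of pairs $(Y,X)\in R_{d-1}^u\times R_d^v$ for which there is an embedding $\iota:Y\rightarrow X$ whose cokernel $\phi$ satisfies $\dim C(X,\phi)<t$. The last inequality is a rank condition on systems of linear equations depending polynomially on $Y$, $X$ and $\iota$. So $\mathcal T_{u,v}$ is constructible by Chevalley's theorem. It is stable under ${\rm GL}_{d-1}\times{\rm GL}_d$.

The fibre of $\mathcal T_{u,v}$ over a point $Y$ is a finite union of locally closed subvarieties of $R_d^v$ on which $[Y,\_]$ is constant. By Lemma \ref{tangent}, each of these has dimension at most $v+t-1$. Hence
$$\dim\mathcal T_{u,v}\leq(p(d-1)+u)+(v+t-1)=p(d)+u+v-1.$$
Each non-empty fibre of the projection $\mathcal T_{u,v}\rightarrow R_d^v$ contains an orbit of dimension $u$. So the image of this projection has dimension at most $p(d)+v-1$. As $u$ varies, these finitely many images cover $R_d^v$, by the first paragraph. Thus $\dim R_d^v-v\leq p(d)-1$ for all $v$, which contradicts the definition of $p(d)$.\qed

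{\bf Proof of Lemma \ref{key}:} Take $b$ as in Lemma \ref{growth}, and put $c=2b^2$. Given $s$, let $n=2bs$. Since $p(0)=0$ and $p(bn)\geq n^2$, there is a $d$ with $1\leq d\leq bn=cs$ and
$$p(d)-p(d-1)\geq n/b=2s.$$
Let $X$ be given by Lemma \ref{jump} for this $d$, and let $S$ be a simple quotient of $X$. Then $0<\dim\Phi\leq\dim X\leq cs$, which gives the first property.

For every non-zero $\phi\in\Phi$ we have $\dim C(X,\phi)\geq2s$. Moreover, if $\eta=\xi\phi\in C(X,\phi)$ and $a\in J$, then $a\eta=\eta a=\xi\phi a=0$. So $C(X,\phi)$ is a left $E$-submodule of $\Ext^1(S,X)\phi$ which is annihilated by $J$.

In particular, the module $\Ext^1(S,X)$ itself has the second property. Let $L_0$ be a minimal $E$-submodule with this property. It is non-zero, and since $E/J=k$, it has a submodule of codimension one. By minimality, this submodule violates the property for some non-zero $\phi_0\in\Phi$. Hence $\dim L_0\phi_0\leq s$. Now define
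$$L=\{\xi\in\Ext^1(S,X)\,:\,\xi\phi_0\in L_0\phi_0+C(X,\phi_0)\}.$$
This $E$-submodule contains $L_0$, so it has the second property. It maps onto
$$(L_0\phi_0+C(X,\phi_0))/L_0\phi_0,$$
which is annihilated by $J$ and has dimension at least $2s-s=s$. Therefore $\dim L/JL\geq s$, which is the third property.\qed

\end{document}
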